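\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\newtheorem{Rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}

\title{Wandering singularities by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colding and Minicozzi proved that a mean curvature flow that starts near a closed shrinker, and moves away from all of its translated, rotated and dilated copies, cannot come back. They also proved that, unless the shrinker is a sphere, nearly every nearby flow does move away. We give short proofs of both theorems.

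For the first, comparison with a single shrinking sphere locates any possible return in space-time, and this replaces the use of entropy. For the second, the avoidance principle shows that of two nested hypersurfaces at most one can stay near the copies of the shrinker. This replaces the stable manifold argument.
\end{abstract}

\maketitle

\section{Introduction}

A closed hypersurface in $\RR^{n+1}$ that moves by mean curvature flow (MCF) becomes singular in finite time. The singularities are modeled on shrinkers, \cite{H2}, that is, hypersurfaces $\Sigma$ for which $\sqrt{-t}\,\Sigma$ is a MCF. If $M_t$ is a MCF, then $\tilde M_t=\e^{t/2}M_{-\e^{-t}}$ is called a rescaled MCF. It is the negative gradient flow of the Gaussian area
\begin{equation}
 F(M)=\int_M \e^{-\frac{|x|^2}{4}}\,,
\end{equation}
and its fixed points are the shrinkers. There are closed shrinkers besides the sphere, such as Angenent's torus, \cite{A}. Colding and Minicozzi showed in \cite{CM1} that all of these are unstable, even modulo translations and dilations. In \cite{CM2} and \cite{CM3} they described the flows that start near them.

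Throughout, $\Sigma\subset\RR^{n+1}$ is a smooth closed embedded shrinker with unit normal $\nn$, and $E=C^{2,\alpha}(\Sigma)$. A small $u\in E$ is identified with its graph $\{p+u(p)\,\nn(p)\,|\,p\in\Sigma\}$. Thus the balls $\cB_r=\{\|u\|_E<r\}$ are basic neighborhoods of $\Sigma$. Let $\cH$ be the group generated by rigid motions and dilations, and $\cG$ the subgroup generated by translations and dilations. As in \cite{CM3}, flows are smooth after the initial time.

The main theorem of \cite{CM3} is the following.

\begin{Thm}\label{t:noreturn}
Every neighborhood $\cO$ of $\Sigma$ contains open neighborhoods $\cU_1\subset\cU_2$ of $\Sigma$ with the following property. If a MCF or a rescaled MCF starts in $\cU_1$ and is outside $\cH(\cU_2)$ at some time, then it is outside $\cH(\cU_1)$ at all later times.
\end{Thm}

In \cite{CM3} this is combined with the main result of \cite{CM2} to show that nearly every flow near a non-spherical $\Sigma$ wanders off. We prove this too, without using \cite{CM2}.

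\begin{Thm}\label{t:wander}
If $\Sigma$ is not a round sphere, then there are an open neighborhood $\cO$ of $0\in E$ and a set $W\subset\cO$ such that:
\begin{itemize}
\item $W$ lies in the graph of a Lipschitz map $E_2\to E_1$, where $E=E_1\oplus E_2$ is the splitting into constants and functions of mean zero.
\item If $M_t$, $-1\le t<T$, is the maximal MCF starting at a point of $\cO\setminus W$, then there is $t_1<T$ so that $M_t\notin\cH(\cO)$ for all $t\in[t_1,T)$.
\end{itemize}
\end{Thm}

The second item is phrased for rescaled MCF in \cite{CM3}. Since $\cH(\cO)$ is invariant under translations and dilations, the two forms are equivalent provided that the rescaled flow follows $M_t$ all the way to time $T$. This proviso cannot be dropped; see Remark \ref{r:center}.

As in \cite{CM3}, we prove Theorem \ref{t:noreturn} by recentering the rescaled flow at the supposed return and applying the {\L}ojasiewicz--Simon inequality. The issue is that the new center could a priori be anywhere. In \cite{CM3} it is controlled by the entropy, the supremum of $F$ over all centers and scales, together with the strict maximality of $F$ at a shrinker from lemma $7.10$ in \cite{CM1}. Our observation is that none of this is needed. A flow that starts very near $\Sigma$ first shrinks into a tiny ball. Whatever it does afterwards happens in that ball and within a tiny time, so the new center is automatically close to the old one.

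What remains is the trapping argument of Simon, \cite{S}, which Schulze, \cite{Sc}, applied to $F$. In its classical form it is a single integration, and the weighted dyadic estimates of \cite{CM3} are not needed. The appendix derives the {\L}ojasiewicz--Simon inequality from the finite dimensional one by Simon's reduction. Beyond that classical inequality, the proof of Theorem \ref{t:noreturn} uses only the first variation of $F$, the maximum principle, the inverse function theorem and linear elliptic and parabolic estimates.

For Theorem \ref{t:wander}, we show that no element of $W$ lies strictly above another. That unordered sets lie in Lipschitz graphs is a familiar idea from monotone dynamical systems, \cite{Hi}. One-sided perturbations were used to avoid singularities by Chodosh, Choi, Mantoulidis and Schulze, \cite{CCMS1}, \cite{CCMS2}, and by Sun and Xue, \cite{SX}. In particular, Lemma \ref{l:copy} below is a variant of proposition $2.2$ in \cite{CCMS2}. Our argument gives $\dim E_1=1$, which is all that the theorem in \cite{CM3} asks for; the method of \cite{CM2} allows $E_1$ to contain every unstable direction.

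\section{Proof of no return}\label{s:noreturn}

Our convention is $H=\dv\,\nn$. The normal speed is $-H$ for MCF and $\frac12\langle x,\nn\rangle-H$ for rescaled MCF. Constants $C$ depend only on $\Sigma$ and $\alpha$. Fix a small $r_0\in(0,1)$ and a large $R$ so that every $\Gamma\in\cB_{r_0}$ satisfies
\begin{equation}\label{e:R}
 \Gamma\subset\{|x|\le R\}\,,\qquad \diam\Gamma\ge R^{-1}\,,\qquad |A_\Gamma|\le R\,.
\end{equation}

We use two elementary facts about a closed MCF $M_t$, $-1\le t\le s$. First, $(\partial_t-\Delta)|x|^2=-2n$, so the maximum principle gives the comparison with spheres:
\begin{equation}\label{e:sphere}
 \max_{M_t}|x|^2+2nt\quad\text{is non-increasing.}
\end{equation}
Second, for any center $(x_0,t_0)$ with $t_0>s$, the hypersurfaces
\begin{equation}\label{e:center}
 \frac{M_t-x_0}{\sqrt{t_0-t}}
\end{equation}
form a rescaled MCF in the time variable $\log\frac{t_0+1}{t_0-t}$. In particular, $F$ is non-increasing along them.

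The next two statements are proven in Section \ref{s:trap}. The first is standard short time theory. The second says that a rescaled flow cannot get away from $\Sigma$ without losing a definite amount of Gaussian area.

\begin{Lem}\label{l:short}
There is $C_0\ge1$ so that the rescaled MCF starting at any $u(0)\in\cB_{r_0}$ exists for $t\in[0,1]$ and is the graph of $u(t)$, where
\begin{equation}
 \sup_{t\in[0,1]}\|u(t)\|_E\le C_0\,\|u(0)\|_E\,,\qquad \|u(1)\|_E\le C_0\,\|u(0)\|_{C^0}\,.
\end{equation}
\end{Lem}

\begin{Pro}\label{p:trap}
Given $\epsilon\in(0,r_0]$, there is $\eta>0$ so that if $\tilde M_t$, $0\le t\le S$, is a rescaled MCF with $\tilde M_0\in\cB_\eta$ and $F(\tilde M_S)>F(\Sigma)-\eta$, then $\tilde M_t\in\cB_\epsilon$ for all $t\in[0,S]$.
\end{Pro}

The key step is the following. No rotations appear in its conclusion.

\begin{Pro}\label{p:return}
Given $\epsilon\in(0,r_0]$, there is $\delta\in(0,\epsilon)$ so that if $M_t$, $-1\le t\le s$, is a MCF with $M_{-1}\in\cB_\delta$ and $M_s\in\cH(\cB_\delta)$, then $M_t\in\cG(\cB_\epsilon)$ for all $t\in[-1,s]$.
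\end{Pro}

\begin{proof}
Let $\eta$ be given by Proposition \ref{p:trap}. Let $\tau\in(0,\epsilon)$ be small, to be fixed below depending only on $\eta$ and $\Sigma$. Choose $\delta\in(0,\tau)$ so small that $F>F(\Sigma)-\eta$ on $\cB_\delta$ and
\begin{equation}\label{e:early}
 M_t/\sqrt{-t}\in\cB_\epsilon\quad\text{ for }-1\le t\le\min\{s,-\tau\}\,.
\end{equation}
This is possible by applying Lemma \ref{l:short} at most $1+\log(1/\tau)$ times. If $s\le-\tau$, we are done, so suppose that $s>-\tau$. Write
\[
 M_s=x_0+\rho\,g(\Gamma)\quad\text{ with }\rho>0,\ g\in O(n+1),\ \Gamma\in\cB_\delta\,,
\]
and set $t_0=s+\rho^2$.

By \eqref{e:R} and \eqref{e:early}, we have $|x|^2\le R^2\tau$ on $M_{-\tau}$. Hence \eqref{e:sphere} gives
\[
 \max_{M_s}|x|^2+2n\,(s+\tau)\le R^2\,\tau\,.
\]
Both terms on the left are non-negative, so $|s|\le C\tau$ and $M_s\subset\{|x|\le R\sqrt\tau\}$. Comparing diameters gives $\rho\le2R^2\sqrt\tau$, and then $|x_0|\le R\sqrt\tau+R\rho$. Therefore
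\begin{equation}\label{e:close}
 |x_0|^2+|t_0|\le C\,\tau\,.
\end{equation}

Now consider the rescaled MCF \eqref{e:center} with center $(x_0,t_0)$. It starts at $(M_{-1}-x_0)/\sqrt{1+t_0}$. By \eqref{e:close} and $\delta<\tau$, this is the image of an embedding of $\Sigma$ that tends to the inclusion in $C^{2,\alpha}$ as $\tau\to0$. Since $\Sigma$ is smooth, we can fix $\tau$ so that it lies in $\cB_\eta$. The flow ends at $g(\Gamma)$, and $F(g(\Gamma))=F(\Gamma)>F(\Sigma)-\eta$. By Proposition \ref{p:trap}, $(M_t-x_0)/\sqrt{t_0-t}\in\cB_\epsilon$ for all $t\in[-1,s]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:noreturn}]
Choose $\epsilon\le r_0$ with $\cB_\epsilon\subset\cO$, and set $\cU_2=\cB_\epsilon$ and $\cU_1=\cB_\delta$. By Proposition \ref{p:return}, a MCF that starts in $\cU_1$ and is in $\cH(\cU_1)$ at some time was in $\cH(\cU_2)$ at all earlier times. The same holds for a rescaled MCF, since its time slices are dilates of those of the MCF with the same initial hypersurface.
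\end{proof}

\section{The proof of Proposition \ref{p:trap}}\label{s:trap}

Let $(u,v)=\int_\Sigma u\,v\,\e^{-|p|^2/4}$, and let $\|\cdot\|_{L^2}$ be the corresponding norm. With $A=\nabla\nn$, the Gaussian area of the graph of $u$ is $F(u)=\int_\Sigma G(p,u,\nabla u)$, where
\begin{equation}\label{e:G}
 G(p,s,y)=\e^{-\frac{|p+s\nn|^2}{4}}\,\det(I+sA)\,\sqrt{1+|(I+sA)^{-1}y|^2}\,.
\end{equation}
Integration by parts gives $dF_u(v)=-(\cN(u),v)$, where
\begin{equation}\label{e:N}
 \cN(u)=\e^{\frac{|p|^2}{4}}\,\big(\dv_\Sigma G_y(p,u,\nabla u)-G_s(p,u,\nabla u)\big)\,.
\end{equation}
This is a quasilinear operator, and $\cN(0)=0$ because $\Sigma$ is a shrinker. Its linearization $L$ at $0$ has principal part $\Delta$. It is symmetric for $(\cdot,\cdot)$, since $-(Lu,v)$ is the Hessian of $F$.

Let $\nn_u$ be the unit normal of the graph. Varying $u$ by $v$ moves the graph with normal speed $\langle\nn,\nn_u\rangle\,v$. The first variation formula therefore gives
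\[
 \cN(u)=\e^{\frac{|p|^2}{4}}\,G\,\langle\nn,\nn_u\rangle\left(\tfrac12\langle x,\nn_u\rangle-H_u\right),
\]
where $H_u$ is the mean curvature of the graph. Hence the graphs of $u(t)$ form a rescaled MCF exactly when
\begin{equation}\label{e:flow}
 \zeta\,\partial_tu=\cN(u)\,,\qquad\text{where }\zeta=\e^{\frac{|p|^2}{4}}\,G\,\langle\nn,\nn_u\rangle^2\,.
\end{equation}
Here $\zeta$ is a smooth function of $(p,u,\nabla u)$ that equals $1$ at $(p,0,0)$. We take $r_0$ so small that $\frac12\le\zeta\le2$ on $\cB_{r_0}$, and that Proposition \ref{p:loj} in the appendix holds there.

\begin{proof}[Proof of Lemma \ref{l:short}]
The map $u\mapsto(\partial_tu-\zeta^{-1}\cN(u),\,u(0))$ is smooth from a neighborhood of $0$ in $C^{2+\alpha,1+\alpha/2}(\Sigma\times[0,1])$ to $C^{\alpha,\alpha/2}(\Sigma\times[0,1])\times E$. Its derivative at $0$ is $u\mapsto(\partial_tu-Lu,\,u(0))$, which is an isomorphism by linear Schauder theory, \cite{Li}. If $r_0$ is small, the inverse function theorem gives a solution of \eqref{e:flow} with parabolic H\"older norm at most $C\|u(0)\|_E$. This proves the first bound.

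Since $\cN(0)=0$, this solution also satisfies a homogeneous linear equation $\partial_tu=a_{ij}u_{ij}+b_iu_i+c\,u$, uniformly parabolic and with coefficients bounded in $C^{\alpha,\alpha/2}$. The maximum principle and the interior Schauder estimate give the second bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:trap}]
Set $\phi(t)=F(\tilde M_t)-F(\Sigma)$. Since $\phi$ is non-increasing, the hypotheses give $|\phi|\le C\eta$ on $[0,S]$.

Suppose that the flow is in $\cB_{r_0}$ on an interval $[0,k]$. There, \eqref{e:flow} and Proposition \ref{p:loj} give
\[
 -\phi'=(\cN(u),\partial_tu)\ge\tfrac12\,\|\partial_tu\|_{L^2}^2\,,\qquad |\phi|^{1-\theta}\le C\,\|\partial_tu\|_{L^2}\,.
\]
Thus $\|\partial_tu\|_{L^2}\le-C\,|\phi|^{\theta-1}\phi'$ wherever $\phi\ne0$. If $\phi$ vanishes on an interval, then so does $\partial_tu$. Integrating over the intervals where $\phi>0$ and $\phi<0$, we get
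\begin{equation}\label{e:length}
 \|u(k)\|_{L^2}\le\|u(0)\|_{L^2}+C\,\big(|\phi(0)|^\theta+|\phi(k)|^\theta\big)\le C\,\eta^\theta\,.
\end{equation}
A function with $|\nabla u|\le1$ that is small in $L^2$ is small in $C^0$. We can therefore fix $\eta<\epsilon/C_0$, independently of $k$ and $S$, so that \eqref{e:length} implies $\|u(k)\|_{C^0}<\epsilon/C_0^2$.

We claim that $\tilde M_k\in\cB_{\epsilon/C_0}$ for each integer $k\in[0,S]$. This holds for $k=0$. If it holds for $0,\dots,k$ and $k+1\le S$, then the first bound in Lemma \ref{l:short} puts the flow in $\cB_\epsilon$ on $[0,k]$. So \eqref{e:length} applies, and the second bound gives $\|u(k+1)\|_E<\epsilon/C_0$. This proves the claim, and the first bound now gives the proposition.
\end{proof}

\section{Proof of wandering}\label{s:wander}

We use two standard properties of closed flows; see chapter $2$ of \cite{M}. The distance between two disjoint MCFs is non-decreasing, and the curvature of a MCF is unbounded as it approaches its first singular time. The first property shows that $\Sigma$ is connected, since two components would both shrink to the origin. Let $K$ be the compact region bounded by $\Sigma$, and take $\nn$ to point out of $K$.

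We also use two known facts about shrinkers. The operator $L=\Delta-\frac12\langle x,\nabla\,\cdot\,\rangle+|A|^2+\frac12$ satisfies $LH=H$ and $L\langle z,\nn\rangle=\frac12\langle z,\nn\rangle$ for every $z\in\RR^{n+1}$, by theorem $5.2$ in \cite{CM1}. A closed embedded shrinker with $H\ge0$ is a round sphere, \cite{H2}; see theorem $10.1$ in \cite{CM1} for a statement that includes $n=1$.

\begin{Lem}\label{l:copy}
If $\Sigma$ is not a round sphere, then there is $\kappa\in(0,1)$ so that no translate of $\kappa K$ is contained in $K$.
\end{Lem}

\begin{proof}
Otherwise, there are $\kappa_i\nearrow1$ and contractions $x\mapsto y_i+\kappa_ix$ that map $K$ into itself. Their fixed points $z_i$ lie in $K$, so we may assume that $z_i\to z$. For $x\in\Sigma$, the image $x-(1-\kappa_i)(x-z_i)$ lies in $K$. Letting $i\to\infty$ gives
\[
 0\le\langle x-z,\nn\rangle=2H-\langle z,\nn\rangle\,.
\]
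The function $w=2\,\e^tH-\e^{t/2}\langle z,\nn\rangle$ solves $\partial_tw=Lw$ and is non-negative at $t=0$. By the maximum principle, it is non-negative for all $t>0$. Dividing by $\e^t$ and letting $t\to\infty$ gives $H\ge0$, so $\Sigma$ is a round sphere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:wander}]
Say that $N$ encloses $M$ if the compact region bounded by $M$ lies in the interior of the one bounded by $N$. With $\kappa$ from Lemma \ref{l:copy}, choose $\epsilon\le r_0$ so small that:
\begin{enumerate}
\item If $M,N\in\cB_\epsilon$, then $\diam M>\kappa\,\diam N$.
\item If $M,N\in\cG(\cB_\epsilon)$ and $N$ encloses $M$, then $\diam M\ne\kappa\,\diam N$.
\end{enumerate}
To see that (2) can be arranged, suppose that it fails for a sequence $\epsilon_i\to0$. After applying elements of $\cG$, we have $N_i\in\cB_{\epsilon_i}$ and $M_i=y_i+\kappa_i\Gamma_i$ with $\Gamma_i\in\cB_{\epsilon_i}$. Then $\kappa_i\to\kappa$ and the $y_i$ are bounded. A subsequential limit gives $y+\kappa K\subset K$, contradicting the lemma.

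Let $\delta$ be given by Proposition \ref{p:return} and set $\cO=\cB_\delta$. Define $W$ to be the set of $u\in\cO$ whose maximal MCF lies in $\cG(\cB_\epsilon)$ at all times. If $u\in\cO\setminus W$, then $M_{t_1}\notin\cG(\cB_\epsilon)$ for some $t_1$. Proposition \ref{p:return} gives $M_s\notin\cH(\cO)$ for all $s\ge t_1$, which is the second item of the theorem.

We claim that there are no $u,v\in W$ with $u<v$ everywhere. Suppose that there are, and let $M_t$ and $N_t$ be their flows, with first singular times $T_M$ and $T_N$. By \eqref{e:R}, the scale invariant quantity $\max|A|\cdot\diam$ is bounded on $\cG(\cB_\epsilon)$. Hence
\[
 \liminf_{t\nearrow T_M}\ \diam M_t=\liminf_{t\nearrow T_N}\ \diam N_t=0\,.
\]
As long as both flows exist, $N_t$ encloses $M_t$, and so
\[
 \diam N_t\ge\dist(M_t,N_t)\ge\dist(M_{-1},N_{-1})>0\,.
\]
It follows that $T_M<T_N$, and that the continuous function $\diam M_t/\diam N_t$ takes arbitrarily small values on $[-1,T_M)$. By (1) it starts above $\kappa$, and by (2) it never equals $\kappa$. This contradiction proves the claim.

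Finally, let $a+f$ and $a'+f'$ be in $W$, with $a,a'\in E_1$ and $f,f'\in E_2$. The claim gives $|a-a'|\le\|f-f'\|_{C^0}$. Since $0\in W$, the formula
\[
 \psi(f)=\inf\,\{a'+\|f-f'\|_{C^0}\ |\ a'+f'\in W\}
\]
defines a Lipschitz map $\psi:E_2\to E_1$, and its graph contains $W$.
\end{proof}

\begin{Rem}\label{r:center}
The rescaled flow \eqref{e:center} only sees the times $t<t_0$. Theorem \ref{t:wander} shows that it leaves $\cH(\cO)$ for good whenever $t_0\ge T$. This covers the standard center $(0,0)$ when $T\le0$. When $T>0$, the flow with this center still leaves $\cO$ for good, because its diameter tends to infinity, but it need not leave $\cH(\cO)$.

Indeed, for $b>1$ the MCF starting at $b\,\Sigma$ is $\sqrt{b^2-1-t}\ \Sigma$, which is smooth through $t=0$. By Lemma \ref{l:short} and scaling, all sufficiently nearby flows stay in $\cH(\cO)$ for $t\in[-1,0]$. Taking $b$ near $1$ gives an open subset of $\cO$, and this cannot lie in a graph over $E_2$. So the rescaled flow in the statements of \cite{CM2} and \cite{CM3} must be allowed to be recentered, as it is in the proof in \cite{CM2}.
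\end{Rem}

\appendix

\section{The {\L}ojasiewicz--Simon inequality}

The classical {\L}ojasiewicz inequality, \cite{Lo}, says that if $f$ is real analytic near $0\in\RR^k$, then there are $\theta\in(0,\frac12]$ and $C$ with $|f-f(0)|^{1-\theta}\le C\,|\nabla f|$ near $0$. Its extension to $F$ is due to Simon, \cite{S}, and Schulze, \cite{Sc}. The proof below is Simon's finite dimensional reduction, which is also used in the appendix of \cite{CM3}.

\begin{Pro}\label{p:loj}
There are $\theta\in(0,\frac12]$ and $C$ so that all sufficiently small $u\in E$ satisfy
\begin{equation}
 |F(u)-F(0)|^{1-\theta}\le C\,\|\cN(u)\|_{L^2}\,.
\end{equation}
\end{Pro}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the finite dimensional kernel $\cK$ of $L$, and set $\bar\cN=\cN+\Pi$. Since $L$ is elliptic and symmetric, $L+\Pi$ is an isomorphism $E\to C^\alpha$ and $W^{2,2}\to L^2$.

The function \eqref{e:G} extends holomorphically in $(s,y)$ to a fixed complex neighborhood of $(0,0)$, smoothly in $p$. As $C^\alpha$ is a Banach algebra, $F$ and $\cN$ extend holomorphically to small complex valued $u\in C^{2,\alpha}$. By the inverse function theorem, $\bar\cN$ has a holomorphic local inverse $\Psi$ with $\Psi(0)=0$, and $\Psi$ takes real functions to real functions. Hence $f=F\circ\Psi|_\cK$ is real analytic near $0$.

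By the fundamental theorem of calculus, $\cN(u)-\cN(v)=(L+P)(u-v)$, where $P$ is a second order linear operator with coefficients bounded by $C(\|u\|_E+\|v\|_E)$. For $u,v$ in a small ball $\cB_r$, we can absorb $P$ in the $W^{2,2}$ estimate for $L+\Pi$ to get
\begin{equation}\label{e:lip}
 \|\cN(u)-\cN(v)\|_{L^2}\le C\,\|u-v\|_{W^{2,2}}\le C'\,\|\bar\cN(u)-\bar\cN(v)\|_{L^2}\,.
\end{equation}

Let $u\in\cB_r$ be so small that $w=\Psi(\Pi u)$ is also in $\cB_r$, and write $m=\|\cN(u)\|_{L^2}$. Since $\bar\cN(u)-\bar\cN(w)=\cN(u)$, the second inequality in \eqref{e:lip} gives $\|u-w\|_{W^{2,2}}\le Cm$. The first then gives $\|\cN\|_{L^2}\le Cm$ on the whole segment from $w$ to $u$. Integrating $dF$ along this segment, we get
\[
 |F(u)-f(\Pi u)|=|F(u)-F(w)|\le C\,m^2\,.
\]
The chain rule gives $|\nabla f(\Pi u)|\le C\,\|\cN(w)\|_{L^2}\le Cm$. The classical inequality for $f$, which is trivial if $\cK=\{0\}$, now yields
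\[
 |F(u)-F(0)|\le C\,m^2+C\,m^{\frac1{1-\theta}}\le C\,m^{\frac1{1-\theta}}\,,
\]
where the last step uses that $m$ is bounded and $\frac1{1-\theta}\le2$.
\end{proof}

\end{document}
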